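\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\E}{\mathbf{E}}
\renewcommand{\P}{\operatorname{\mathbf{P}}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Ca}{\mathsf{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bX}{\overline{X}}
\newcommand{\ip}[1]{\langle #1\rangle}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Genealogy of Last Progeny Modified Branching Random Walks]{Genealogy of Last Progeny Modified Branching Random Walks: a Sharp Reconstruction Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

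\begin{abstract}
The $N=b^n$ particles in generation $n$ of a $b$-ary branching random walk in $\R^d$ are observed without labels, through independent noise of variance $\sigma^2$ per coordinate. We prove that almost all of their genealogy can be reconstructed when $\frac d2\log(1+\frac{n}{1+\sigma^2})$ exceeds $(1+\epsilon)\log N$, and almost none of it when this quantity is below $(1-\epsilon)\log N$. For fixed step and noise laws the critical dimension is universal, and equivalent to $2\log N/\log\log N$. For Gaussian steps and strong Gaussian noise, the threshold is the freezing transition of the branching random walk.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $b\geq2$ and a centred law $\mu$ on $\R$ of variance $1$. A $b$-ary branching random walk (BRW) in $\R^d$ begins with one particle at the origin. In each generation, every particle is replaced by $b$ children. Each child is displaced from its parent by an independent vector with i.i.d.\ coordinates of law $\mu$. We write $S_z$ for the position of a particle $z$, $|z|$ for its generation, and $z_j$ for its ancestor in generation $j$. The $N=b^n$ particles of generation $n$ are called \emph{leaves}.

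In the \emph{last progeny modified} BRW of Bandyopadhyay and Ghosh \cite{BG}, one sees only
\[
  \mathcal{E}_n=\sum_{|u|=n}\delta_{X_u},\qquad X_u=S_u+Y_u,
\]
where the coordinates of the vectors $Y_u$ are i.i.d., independent of the BRW, and have a centred law $\nu$ of variance $\sigma^2\geq0$. In dimension one, Ghosh and Mallein \cite{GM} determined what this noise does to the extremal particles. Suppose that the tail of $\nu$ decays like $\e^{-\theta x}$, and let $\theta_0$ be the critical, or freezing, parameter of the BRW. If $\theta>\theta_0$, the clusters of close relatives survive in the limiting extremal process. If $\theta<\theta_0$ they disappear, and the limit remembers the BRW only through its additive martingale.

We ask the corresponding question for the whole population: when can the genealogy be read from $\mathcal{E}_n$? The dimension $d=d_n$ is allowed to grow with $n$. We work in either of two settings.
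\begin{itemize}
\item[(F)] \emph{Fixed laws.} The laws $\mu$ and $\nu$ do not depend on $n$, both integrate $\e^{a|x|}$ for some $a>0$, and $\mu$ has a bounded density.
\item[(G)] \emph{Gaussian laws.} We have $\mu=\mathcal N(0,1)$ and $\nu=\mathcal N(0,\sigma^2)$, where $\sigma=\sigma_n$ is at most polynomial in $n$.
\end{itemize}

Reconstructing a tree from its leaves is the basic problem of phylogenetics. There $d$ is the number of observed characters, and (G) is the Brownian model of Felsenstein \cite{Fel} with measurement error. For two-state characters in the Kesten--Stigum regime, $O(\log N)$ characters suffice for exact reconstruction, by work of Mossel \cite{Mos} and of Daskalakis, Mossel and Roch \cite{DMR}. Mossel, Roch and Sly \cite{MRS} obtained $O(\log^2N)$ for stationary Gaussian models on balanced trees. These works give efficient algorithms and allow unknown edge lengths. Our model is more symmetric, and in it we locate the threshold exactly. For fixed laws it lies below the scale $\log N$.

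We now say how success is measured. The \emph{height} of a particle $z$ is $n-|z|$, and we identify $z$ with its \emph{clade}, the set of leaves descending from it. Let $\pi$ be an independent uniform bijection from $\{1,\dots,N\}$ to the leaves. The data are $Z=(X_{\pi(i)})_{i\leq N}$, that is, the atoms of $\mathcal E_n$ in random order. A \emph{reconstruction} is a bijection $\pi'$ from $\{1,\dots,N\}$ to the leaves, computed from $Z$ and independent randomness. Let $J(i,j)$ be the height of the last common ancestor of $\pi(i)$ and $\pi(j)$, and define $J'(i,j)$ in the same way from $\pi'$. For $1\leq h,h'\leq n$, set
\[
  O_{h,h'}=\frac{\#\{(i,j):\ i\neq j,\ J'(i,j)\leq h,\ J(i,j)\leq h'\}}{N(b^h-1)} .
\]
Among the pairs declared to have a common ancestor at height $h$, this is the proportion that really have one at height $h'$. Thus $O_{h,h}=1$ exactly when all clades of height $h$ are correct. A blind guess gives $\E[O_{h,n-k}]\to b^{-k}$ for fixed $k$.

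The outcome is decided by
\begin{equation}\label{eqn:capacity}
  \Ca_n=\frac d2\log\Big(1+\frac n{1+\sigma^2}\Big),
\end{equation}
the Shannon capacity of $d$ uses of a Gaussian channel with signal variance $n$ and noise variance $1+\sigma^2$. We call the model \emph{subcritical} if $\limsup\Ca_n/\log N<1$, and \emph{supercritical} if $\liminf\Ca_n/\log N>1$.

The closest earlier thresholds that we know concern point clouds with independent centres. Romanov, Bendory and Ordentlich \cite{RBO} showed that capacity governs the sample complexity of learning a Gaussian mixture with random centres. Dai, Cullina and Kiyavash \cite{DCK} found thresholds for matching two correlated Gaussian samples, and Wee, Yang, Fan and Mao \cite{WYFM} proved an all-or-nothing transition for geometric planted matching. In our problem there is a single cloud, its points are strongly correlated, and $n$ nested partitions must be found.

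\subsection{Genealogy in the subcritical regime}

Let $(B_z)$ be the one-dimensional $b$-ary BRW with standard Gaussian steps. Its log-Laplace transform is $\kappa(\theta)=\log b+\theta^2/2$, and its critical parameter is $\theta_0=\sqrt{2\log b}$. For a particle $c$, the contribution of its descendants to the additive martingale is
\[
  W_m^c(\theta)=\sum_{|z|=m,\ z_{|c|}=c}\e^{\theta B_z-m\kappa(\theta)},\qquad m\geq|c|.
\]
For $0\leq\theta<\theta_0$, this martingale has an a.s.\ positive limit $W^c_\infty(\theta)$, and it converges in $L^p$ whenever $1\leq p\leq2$ and $p\theta^2<\theta_0^2$; see \cite{KP,Big}. Define
\[
  p_k(\theta)=\E\left[\frac{\sum_{|c|=k}W_\infty^c(\theta)^2}{\sum_{|c|=k}W_\infty^c(\theta)}\right].
\]
Clearly $p_k(0)=b^{-k}$. For every $\theta<\theta_0$, the sequence $p_k(\theta)$ tends to $0$ exponentially fast. Indeed, for $p>1$ as above,
\[
  p_k(\theta)^p\leq\E\Big[\max_{|c|=k}W^c_\infty(\theta)^p\Big]\leq C\big(b^{1-p}\e^{p(p-1)\theta^2/2}\big)^k .
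\]

\begin{theorem}\label{thm:sub}
Assume \textup{(F)} or \textup{(G)}, and suppose that $\limsup\Ca_n/\log N<1$ and $d/(n+\sigma^2)\to\theta^2$ with $\theta\geq0$. Then $\theta<\theta_0$, and for every $k\geq1$,
\[
  \limsup_{n\to\infty}\ \sup_{\pi'}\ \max_{1\leq h\leq n}\E[O_{h,n-k}]\leq p_k(\theta).
\]
In particular $\sup_{\pi'}\E[O_{h,h}]\to0$ whenever $n-h\to\infty$. The same bounds hold if $\pi'$ may also use the labelled BRW up to generation $n-1$.
\end{theorem}

In the subcritical regime $d/(n+\sigma^2)$ is bounded, so it always converges along subsequences. Under (F), and under (G) with $\sigma^2=o(n)$, we have $\theta=0$. Pairs declared to be siblings then descend from the same child of the root no more often, asymptotically, than pairs picked at random.

\subsection{Genealogy in the supercritical regime}

We call a sequence \emph{negligible} if it is $O(n^{-A})$ for every $A>0$.

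\begin{theorem}\label{thm:super}
Assume \textup{(F)} or \textup{(G)}, and suppose that $\liminf\Ca_n/\log N>1$. Put $h_0=1$ if $\sigma\leq n^{1/5}$, and $h_0=(\log n)^5$ otherwise. There is a reconstruction for which
\[
  \sum_{h_0\leq h\leq n}\E[1-O_{h,h}]\quad\text{is negligible.}
\]
\end{theorem}

Together, the two theorems give the following critical dimensions:
\[
  d_c\sim
  \begin{cases}
    2\log N/\log\log N&\text{under (F)},\\
    2\log N/((1-a)\log\log N)&\text{under (G) with }\sigma^2=n^a,\ 0<a<1,\\
    2\log N/\log(1+1/s)&\text{under (G) with }\sigma^2\sim sn,\ s>0,\\
    \theta_0^2\,\sigma^2&\text{under (G) with }\sigma^2/n\to\infty.
  \end{cases}
\]
The first line depends on neither $\mu$ nor $\nu$, and it includes the BRW without noise. In the last line, the transition occurs when $\theta=\sqrt d/\sigma$ crosses $\theta_0$. The parameter that separates the regimes of \cite{GM} at the tip therefore also decides whether typical particles reveal their ancestry.

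\begin{remark}
Our reconstruction is a sample from the posterior law of $\pi$, and we make no claim about its computational cost. We do not treat the critical window $\Ca_n\sim\log N$ or random offspring numbers. Nor do we prove that the bound $p_k(\theta)$ is attained when $\theta>0$.
\end{remark}

\subsection{Heuristics for the threshold}

One observed point carries about $\Ca_n$ nats of information on the position of its parent, and naming that parent takes about $\log N$ nats. This suggests the threshold. Under (G) with strong noise, the likelihood that a point $x$ comes from the leaf $u$ is roughly proportional to $\exp(\ip{x,S_u}/\sigma^2)$. This is a Gibbs weight for the BRW projected on the direction of $x$, at inverse temperature $|x|/\sigma^2\approx\sqrt d/\sigma$. This explains the appearance of $\theta_0$ and of the additive martingale.

Two obstacles stand in the way of Theorem~\ref{thm:super}. First, the ancestral positions are unknown, and under strong noise the distances between observed points do not single out close relatives. Second, near the threshold the tree has to be built from the leaves upwards. A few misplaced points may spoil the mean of a clade, and then the means of its ancestors, so errors could multiply over the $n$ levels.

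We compare the true tree with a posterior sample. Each of the two trees divides most of the cloud into well separated regions, and the description of these regions carries little information about any one point. Gaussian concentration then forces a small clade of one tree to lie in a single region of the other (Lemma~\ref{lem:base}). Next, a variance identity carries this approximate agreement up to the root, with losses that add up instead of multiplying (Lemma~\ref{lem:step}). Finally, the two trees have the same expected variance between clades, which turns approximate agreement of heights into exact agreement.

\subsection{Plan of the article}

Section~\ref{sec:estimates} contains estimates on a single tree. Section~\ref{sec:proofs} uses them to prove the two theorems.

\section{Likelihood and geometry of the last progeny modified branching random walk}\label{sec:estimates}

The constants $C,c_0>0$ do not depend on $n$ and may change from line to line. We write $D(\cdot\|\cdot)$ for relative entropy, $I(\cdot\,;\cdot)$ for mutual information, and $\gamma_s$ for the density of $\mathcal N(0,s\,\mathrm{Id})$ on $\R^d$. Besides elementary properties of entropy, we use the following classical inequalities; see \cite{BLM,Pet}.
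\begin{itemize}
\item[(a)] (Bernstein.) If the $\zeta_i$ are independent and centred with $\E\e^{|\zeta_i|/K}\leq2$, then
\[
\P\Big(\sum a_i\zeta_i>Kx\Big)\leq\exp\big(-c_0\min(x^2/|a|_2^2,\,x/|a|_\infty)\big).
\]
Hence $\|\sum a_i\zeta_i\|_{L^p}\leq CKp|a|_2$ for $p\geq1$.
\item[(b)] (von Bahr--Esseen; Marcinkiewicz--Zygmund.) For independent centred $\zeta_1,\dots,\zeta_m$, we have $\E|\sum\zeta_i|^p\leq2\sum\E|\zeta_i|^p$ if $1\leq p\leq2$, and $\|\sum\zeta_i\|_{L^p}\leq C\sqrt{pm}\max\|\zeta_i\|_{L^p}$ if $p\geq2$.
\item[(c)] (Symmetrisation and contraction.) For i.i.d.\ vectors $r_i$ and a $1$-Lipschitz function $\psi$,
\[
\E\sup_{|\lambda|=1}\frac1m\sum_{i\leq m}\big(\psi(\ip{\lambda,r_i})-\E\psi(\ip{\lambda,r_i})\big)\leq2\sqrt{\E|r_1|^2/m}.
\]
\item[(d)] (Gaussian concentration.) If $g$ is a Gaussian law with covariance $s\,\mathrm{Id}$, then $g(A)g(A')\leq\exp(-\operatorname{dist}(A,A')^2/(4s))$ for all Borel sets $A,A'$.
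\item[(e)] (Bounded differences.) Let $Q$ be a product law on $N$ coordinates, and suppose that changing one coordinate changes $F$ by at most $2/N$. Then $\E_PF\leq\E_QF+\sqrt{2D(P\|Q)/N}$ for every law $P$.
\end{itemize}

We begin with the likelihood ratio of a Gaussian channel.

\begin{lemma}\label{lem:info}
Let $V$ and $V'$ be independent, with densities $\gamma_j$ and $\gamma_s$. Put $\iota=\log\big(\gamma_s(V')/\gamma_{s+j}(V+V')\big)$ and $I=\frac d2\log(1+j/s)$. Then $\E\e^{\lambda\iota}\leq\e^{(\lambda+\lambda^2)I}$ for $|\lambda|\leq1$.
\end{lemma}

\begin{proof}
Let $\tau^2=j/(s+j)$, so that $I=-\frac d2\log(1-\tau^2)$. The variable $\iota-I$ is a sum of $d$ independent copies of $\frac12(G-G')(G+G')$, where $G,G'$ are standard Gaussian variables with correlation $\sqrt{1-\tau^2}$. Each copy is $\tau$ times a product of two independent standard Gaussian variables. Hence $\E\e^{\lambda(\iota-I)}=(1-\lambda^2\tau^2)^{-d/2}$, which is at most $\e^{\lambda^2I}$ by convexity of $x\mapsto-\log(1-x)$.
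\end{proof}

The next lemma reduces Theorem~\ref{thm:sub} to a question about one observed point. Its proof adapts the soft covering argument of information theory \cite{Wyn,HV} to sampling without replacement. See \cite{HN} for a general comparison of permuted and i.i.d.\ samples. For a non-negative vector $(x_c)$, let $\Phi(x)=\sum x_c^2/\sum x_c$, with $\Phi(0)=0$. This function is homogeneous of degree one and $2$-Lipschitz for the $\ell^1$ norm.

\begin{lemma}\label{lem:decouple}
In this lemma only, let the $X_u$ be independent with arbitrary densities $\rho_u$. For $|c|=k$, put $r(c,x)=N^{-1}\sum_{v\in c}\rho_v(x)$. For a uniform leaf $u$, put $\Lambda=\rho_u(X_u)/\sum_{v\in u_k}\rho_v(X_u)$. Then, for every reconstruction and every $h$,
\[
  \E[O_{h,n-k}]\leq\int\Phi(r(\cdot,x))\,\dd x+2\big(\E\sqrt\Lambda\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $c_i$ be the ancestor of $\pi(i)$ in generation $k$, and let $\zeta_i=(c_i,Z_i)$. Write $r_v(c,x)=\mathbf 1_{\{v\in c\}}\rho_v(x)$, so that $r$ is the average of the $r_v$. Let $K$ be the relative entropy of the law of $(\zeta_i)_{i\leq N}$ with respect to $r^{\otimes N}$.

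Given $\pi(j)$ and $Z_j$ for $j<i$, the density of $\zeta_i$ is $m^{-1}\sum_{v\in R_m}r_v$, where $R_m$ is the set of the $m=N-i+1$ unused leaves. The chain rule and convexity of relative entropy give
\[
  K\leq\sum_{m=1}^N\E\log\frac{\sum_{v\in R_m}r_v(\zeta)}{m\,r(\zeta)},
\]
where $u$ is uniform in $R_m$ and $\zeta=(u_k,X_u)$. Given $u$ and $\zeta$, the set $R_m\setminus\{u\}$ is uniform, so the terms $v\neq u$ have total mean at most $\frac{m-1}{N-1}Nr(\zeta)\leq mr(\zeta)$. Also $r_u(\zeta)/r(\zeta)=N\Lambda$. By Jensen's inequality and $\log(1+x)\leq\sqrt x$,
\[
  K\leq\sum_{m=1}^N\E\log(1+N\Lambda/m)\leq2N\E\sqrt\Lambda .
\]

Under $r^{\otimes N}$ and given $Z$, the $c_i$ are independent, with laws $Q_i$ proportional to $r(\cdot,Z_i)$. By the chain rule, the true conditional law of $(c_i)$ given $Z$ has expected relative entropy at most $K$ with respect to $\bigotimes Q_i$. Once $Z$ and $\pi'$ are fixed, $O_{h,n-k}$ is a function of $(c_i)$ to which (e) applies. Its mean under $\bigotimes Q_i$ is at most $N^{-1}\sum_i\sum_cQ_i(c)^2$, because $2Q_i(c)Q_j(c)\leq Q_i(c)^2+Q_j(c)^2$. Each $Z_i$ has density $\sum_cr(c,\cdot)$, so the result follows by taking expectations.
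\end{proof}

For the rest of this section we assume that $d$ is at most polynomial in $n$, and that for some $\epsilon>0$,
\begin{equation}\label{eqn:super}
  \Ca_n\geq(1+\epsilon)\log N .
\end{equation}
This implies $d\geq2(1+\sigma^2)\log b$, and
\begin{equation}\label{eqn:conseq}
  \frac d2\log(1+n)\geq(1+\epsilon)n\log b,\qquad n+\sigma^2\leq Cd\log n .
\end{equation}
We take $n$ large and set
\[
  t=(\log n)^2,\qquad\rho=\e^{-t},\qquad w=2\lceil(\log n)^4\rceil,\qquad\|x\|=|x|/\sqrt{dw}.
\]
Let $\bX(A)$ be the average of $X$ over a set $A$ of leaves, and let $S^h(u)$ be the position of the ancestor of $u$ at height $h$. The \emph{separation} of two particles of equal height is the number of generations back to their last common ancestor.

Let $B\geq4$ and $C_1$ be constants, chosen in the next proof. A leaf $u$ is \emph{good} if the following hold for each of its ancestors $z$, including $z=u$.
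\begin{itemize}
\item[(i)] Consider the vectors $S_y-S_z$ and $\bX(y)-S_z$, where $y$ descends from $z$ by at most $Bw$ generations. If $\sigma>n^{1/5}$, keep those of the second kind only when $y$ has height at least $w$. Any two of these vectors $V,V'$, possibly equal, satisfy $|\ip{V,V'}-\E\ip{V,V'}|\leq d/10$.
\item[(ii)] If $y$ has the height of $z$ and separation more than $Bw$ from it, then $\|S_y-S_z\|^2>7$. When $z=u$, also $\|X_y-X_u\|^2>7$.
\item[(iii)] If $z$ has height $h\geq w$, every $A\subset z$ with $\#A\geq\rho b^h$ satisfies $\|\bX(A)-S_z\|^2\leq C_1/\log n$.
\end{itemize}
Property (iii) is the resilience condition of Steinhardt, Charikar and Valiant \cite{SCV}. If $z$ contains a good leaf and $y$ has separation $j$ from $z$, then (i) and (ii) give
\begin{equation}\label{eqn:metric}
  \|S_y-S_z\|^2=2j/w+o(1)\ \text{ if }j\leq Bw,\qquad\|S_y-S_z\|^2>7\ \text{ if }j>Bw .
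\end{equation}
Under (F), the same holds for $\|X_v-X_u\|^2$ when $u$ is good and $v$ is any leaf. Here, and in all later statements on good leaves, $o(1)$ is deterministic and uniform.

\begin{lemma}\label{lem:good}
For suitable $B$ and $C_1$, the probability that a given leaf is not good is negligible.
\end{lemma}

\begin{proof}
By a union bound, it suffices to treat one ancestor $z$.

We start with (ii). Let $f_j$ be the density of $\mu^{*j}$. The local limit theorem for bounded densities \cite{Pet} gives
\begin{equation}\label{eqn:llt}
  \sup f_j\leq C/\sqrt j .
\end{equation}
At separation $j$, the differences in (ii) therefore have densities bounded by $(C/\sqrt j)^d$. The ball $\{\|x\|^2\leq7\}$ has volume at most $(Cw)^{d/2}$. So (ii) fails with probability at most $2\sum_{Bw<j\leq n}b^j(C_2w/j)^{d/2}$, for a constant $C_2$. Take $B=\max(4,\e C_2)$. The summand is log-convex in $j$. It is at most $b^{Bw}\e^{-d/2}$ at $j=Bw$, and at most $\e^{-c_0n}$ at $j=n$ by \eqref{eqn:conseq}. The sum is negligible.

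In (i), every coordinate of $V$ and $V'$ has variance at most $2n^{2/5}$. By (a), its $L^{2p}$ norm is at most $Cpn^{1/5}$. Since $\ip{V,V'}$ is a sum of $d$ i.i.d.\ terms, (b) gives
\[
  \|\ip{V,V'}-\E\ip{V,V'}\|_{L^p}\leq Cp^{5/2}n^{2/5}\sqrt d .
\]
For $p=w^2$ this is $o(d)$, because $d\geq c_0n/\log n$. By Markov's inequality, a given pair violates (i) with probability at most $\e^{-w^2}$. There are $O(b^{2Bw})$ pairs.

For (iii), let $k$ be the least integer with $b^k\geq d\rho^{-4}$, so that $k=O(t)$. For $v\in z$, let $y(v)$ be the ancestor of $v$ born $k$ generations after $z$, and put $r_v=X_v-S_{y(v)}$. Let $s^2=n+\sigma^2$ and $\tau=C_3s\sqrt t$. If $C_3$ is large, then $\P(\ip{\lambda,r_v}>\tau)\leq\rho^4$ for all unit vectors $\lambda$. This follows from (a) under (F), and from the Gaussian tail bound under (G). By the Cauchy--Schwarz inequality, $\E(\ip{\lambda,r_v}-\tau)_+\leq s\rho^2$. Set
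\[
  F=\sup_{|\lambda|=1}b^{-h}\sum_{v\in z}(\ip{\lambda,r_v}-\tau)_+ .
\]
By Jensen's inequality, $\E F$ can only increase if we keep one uniformly chosen leaf in each of the $b^k$ clades $y(v)$ and average over these leaves. The vectors kept are i.i.d., so (c) gives $\E F\leq s\rho^2+2s\sqrt{d/b^k}\leq3s\rho^2$. Hence $F\leq s\rho$ with probability at least $1-3\rho$.

On this event, the average of $r_v$ over any set $A$ as in (iii) has length at most $\tau+F/\rho\leq\tau+s$. If (i) also holds, then $|S_{y(v)}-S_z|^2\leq(k+1)d$ for all $v\in z$. By \eqref{eqn:conseq}, we get $|\bX(A)-S_z|^2\leq Ct(d+s^2)\leq Cd(\log n)^3$, which is (iii).
\end{proof}

Say that a set $A$ of leaves is \emph{thick at height $h$} if every clade of height $h$ that meets $A$ contains at least $\rho b^h$ of its elements.

\begin{lemma}\label{lem:average}
Let $h\geq w$, and let $A$ be a set of good leaves contained in one clade of height $h+2w$. Suppose that $A$ is thick at height $h$ and that $\#A\geq\rho b^{h+w}$. Then
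\[
  \Big\|\bX(A)-\frac1{\#A}\sum_{u\in A}S^{h+w}(u)\Big\|=o(1).
\]
\end{lemma}

\begin{proof}
By (iii), $\bX(A)$ is within $o(1)$ of the average of $S^h(u)$ over $A$. Put $\Delta_u=S^h(u)-S^{h+w}(u)$. By (i), $\ip{\Delta_u,\Delta_v}/d$ is at most $1$ plus the number of heights $j\in[h,h+w)$ at which $u$ and $v$ have the same ancestor. For independent uniform $u,v\in A$, this happens at height $j$ with probability at most $\min(1,b^{j-h-w}/\rho)$. These probabilities sum to $O(t)$. The average of $\Delta_u$ over $A$ thus has squared length $O(td)=o(dw)$.
\end{proof}

Our last estimate is a form of Shannon's random coding bound, with a margin.

\begin{lemma}\label{lem:decode}
Assume \textup{(G)}. Let $w\leq k\leq4w$ and $s=\sigma^2+k$. For $z$ of height $k$, let $G_z$ be the set of $x\in\R^d$ such that
\begin{equation}\label{eqn:margin}
  |x-S_y|^2-|x-S_z|^2\geq2\sqrt s\,(\log n)\,|S_y-S_z|
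\end{equation}
for every $y$ of height $k$ at separation more than $w/2$ from $z$. For all such $y$, we have $\operatorname{dist}(G_y,G_z)\geq2\sqrt s\log n$ a.s. Moreover, $\P(X_u\notin G_z)$ is negligible for each leaf $u\in z$.
\end{lemma}

\begin{proof}
For $x\in G_z$ and $x'\in G_y$, the two inequalities \eqref{eqn:margin} add up to $\ip{x-x',S_z-S_y}\geq2\sqrt s(\log n)|S_y-S_z|$. This proves the first claim.

Put $I_j=\frac d2\log(1+j/s)$. We have $I_n\geq(1-o(1))\Ca_n$. Indeed, if $\sigma^2\geq k\log n$ then $s\leq(1+o(1))\sigma^2$, and otherwise $\log(1+n/s)\sim\log n$. By concavity and \eqref{eqn:super},
\begin{equation}\label{eqn:Ij}
  I_j\geq(1+\epsilon/2)\,j\log b\qquad\text{for }0\leq j\leq n .
\end{equation}
Choose $\eta>0$ with $(1-3\eta)(1+\epsilon/2)\geq1$. Fix $j\in(w/2,n-k]$, and let $a$ be the ancestor of $z$ at height $k+j$. Outside an event of negligible probability, the following hold for all $y$ at separation $j$ from $z$:
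\begin{align*}
  |S_y-S_z|^2&\leq Cjd\log n,\\
  \gamma_s(X_u-S_z)&\geq\e^{(1-\eta)I_j}\,\gamma_{s+j}(X_u-S_a),\\
  \gamma_s(X_u-S_y)&\leq b^j\e^{\eta I_j}\,\gamma_{s+j}(X_u-S_a).
\end{align*}
The first line follows from the chi-square tail bound, a union bound over at most $b^n$ particles, and $n\leq Cd\log n$. The second fails with probability at most $\e^{-\eta^2I_j/4}$, by Lemma~\ref{lem:info} with $\lambda=-\eta/2$. The third fails with probability at most $\e^{-\eta I_j}$ by Markov's inequality, since the conditional mean of $\gamma_s(X_u-S_y)$ given $X_u$ and $S_a$ is $\gamma_{s+j}(X_u-S_a)$.

The last two lines and \eqref{eqn:Ij} give $|X_u-S_y|^2-|X_u-S_z|^2\geq2s\eta I_j$. We also have $I_j\geq dj/(2(s+j))$, so that $I_j^2\geq c_0dj^2/(s+j)$. The first line then yields
\[
  \frac{(\log n)^2|S_y-S_z|^2}{sI_j^2}\leq C(\log n)^3\Big(\frac1j+\frac1s\Big)=o(1).
\]
Hence $X_u$ satisfies \eqref{eqn:margin}. A union bound over $j$ finishes the proof.
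\end{proof}

\section{Proof of the theorems}\label{sec:proofs}

\subsection{BRW below the threshold}

Fix $k$. Choose $\epsilon\in(0,1)$ such that, for large $n$,
\begin{equation}\label{eqn:sub}
  \Ca_n\leq(1-\epsilon)(n-1)\log b .
\end{equation}
Under (F) we have $\Ca_n\sim\frac d2\log n$, and an observer can simulate the noise. In that setting we may therefore assume that $Y=0$, and that \eqref{eqn:sub} holds with $\frac d2\log n$ in place of $\Ca_n$.

For a leaf $u$ and $0\leq j\leq n-1$, let $q_j$ be the density of $X_u-S_{u_j}$. Put $q=q_0$ and
\[
  \iota_j=\log\frac{q_j(X_u-S_{u_j})}{q(X_u)} .
\]
We apply Lemma~\ref{lem:decouple} conditionally on the BRW up to generation $n-1$, with $\rho_u=q_{n-1}(\cdot-S_{u_{n-1}})$. If $u$ is uniform in $c$, the conditional density of $X_u$ is $b^kr(c,\cdot)$. So $b^kr(c,X_u)\geq q(X_u)/n$ with probability at least $1-1/n$, and in that case $\Lambda\leq nb^{k-n}\e^{\iota_{n-1}}$. Since $\Lambda\leq1$, the bound of Theorem~\ref{thm:sub} follows from
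\begin{equation}\label{eqn:aim}
  \P\big(\iota_{n-1}>(1-\tfrac\epsilon2)\log N\big)\to0\qquad\text{and}\qquad\E\int\Phi(r(\cdot,x))\,\dd x\to p_k(\theta).
\end{equation}
The claim on $O_{h,h}$ then follows as well, because $O_{h,h}\leq O_{h,n-k}$ for $h\leq n-k$.

\begin{proof}[Proof of Theorem~\ref{thm:sub} under \textup{(G)}]
Let $v=n+\sigma^2$. Lemma~\ref{lem:info} applies to $\iota_j$ with $I=\frac d2\log\frac v{v-j}$. This function of $j$ is convex, vanishes at $0$, and is at most $\Ca_n$ at $j=n-1$. It is therefore at most $(1-\epsilon)j\log b$. Taking $j=1$ gives $\theta^2\leq(1-\epsilon)\theta_0^2$. We also obtain
\begin{equation}\label{eqn:mgf}
  \E\e^{\lambda\iota_j}\leq b^{\lambda(1+\lambda)(1-\epsilon)j}\qquad\text{for }0\leq\lambda\leq1 .
\end{equation}
With $\lambda=\epsilon/2$, this proves the first part of \eqref{eqn:aim}.

Now let $x$ have density $q$ and be independent of the BRW. For $|c|=k\leq j\leq n-1$, set
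\[
  L_z=\frac{q_{|z|}(x-S_z)}{q(x)},\qquad M^c_j=b^{-j}\sum_{|z|=j,\ z_k=c}L_z .
\]
Then $M^c_{n-1}=r(c,x)/q(x)$, so the expectation in \eqref{eqn:aim} equals $\E\Phi(M_{n-1})$. Let $p=1+\epsilon$. For $|z|=j$, \eqref{eqn:mgf} gives $\E L_z^p=\E\e^{\epsilon\iota_j}\leq b^{(\epsilon-\epsilon^3)j}$. Given $x$ and the first $j-1$ generations, $M^c_j-M^c_{j-1}$ is $b^{-j}$ times the sum of the centred versions of the independent variables $L_z$. By (b),
\[
  \E|M^c_j-M^c_{j-1}|^p\leq8\,b^{-\epsilon^3j}.
\]
Thus $\E|M^c_{n-1}-M^c_m|\to0$ as $m\to\infty$, uniformly in large $n>m$.

For fixed $m$ and $|z|=m$,
\[
  \log L_z=\frac{\ip{x,S_z}}{v-m}-\frac{|S_z|^2}{2(v-m)}-\frac{m|x|^2}{2v(v-m)}+\frac d2\log\frac v{v-m}.
\]
In probability, $|x|/v\to\theta$ and $|S_z|^2/v\to m\theta^2$. Moreover, $B_z=\ip{x/|x|,S_z}$ is a one-dimensional Gaussian BRW. So $\log L_z-\theta B_z\to-m\theta^2/2$ in probability. It follows that $(M^c_m)_c$ converges in law to $(W^c_m(\theta))_c$, while staying bounded in $L^p$. As $\Phi$ is Lipschitz, letting $n\to\infty$ and then $m\to\infty$ proves the second part of \eqref{eqn:aim}.
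\end{proof}

For general steps we replace \eqref{eqn:mgf} by an entropy bound, and condition on one line of descent as in Lyons \cite{Lyo}.

\begin{proof}[Proof of Theorem~\ref{thm:sub} under \textup{(F)}]
Here $d\leq Cn/\log n$, so $\theta=0$. We first show that
\begin{equation}\label{eqn:spine}
  \lim_{m\to\infty}\limsup_{n\to\infty}\P\big(\exists j\in[m,n-1]:\ \iota_j>(1-\tfrac\epsilon2)j\log b\big)=0,
\end{equation}
and that $\iota_j\to0$ in probability for fixed $j$.

Let $(s_j)$ be a random walk with step law $\mu$. Then $\iota_j$ is a sum of $d$ independent copies of $\ell_j=\log(f_{n-j}(s_n-s_j)/f_n(s_n))$. By \eqref{eqn:llt},
\begin{equation}\label{eqn:ell}
  \ell_j\leq\frac12\log\frac n{n-j}+C+V,\qquad\text{where }V=-\log(\sqrt nf_n(s_n)).
\end{equation}
Splitting according to whether $|s_n|>\sqrt n\,\e^{a/3}$ gives $\P(V>a)\leq3\e^{-2a/3}$. Hence, uniformly in $j$, $\iota_j$ exceeds $\frac d2\log\frac n{n-j}$ by at most a non-negative variable of mean $O(d)=o(n)$. By convexity, $\frac d2\log\frac n{n-j}\leq(1-\epsilon)j\log b$. This settles the range $j>n/2$ in \eqref{eqn:spine}, and the first part of \eqref{eqn:aim}.

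Let $j\leq n/2$. We have $\E\ell_j=H_n-H_{n-j}$, where $H_m$ is the differential entropy of $s_m$. The increments $H_{m+1}-H_m=I(s_1;s_{m+1})$ are non-increasing by data processing, as in \cite{KV}. Since $\E\ell_{\lfloor n/2\rfloor}\leq C$ by \eqref{eqn:ell}, it follows that $\E\ell_j\leq Cj/n$. Put $\psi(x)=x-1+\e^{-x}\geq0$. Since $\E\e^{-\ell_j}\leq1$, we have
\[
  \E\psi(\ell_j)\leq Cj/n,\qquad\E\psi(\iota_j)\leq\E\iota_j\leq Cj/\log n .
\]
In particular $\iota_j\to0$ in probability for fixed $j$. We use $x^2\leq C(\log n)\psi(x)$ for $x\leq3\log n$, and \eqref{eqn:ell} for larger values, to get $\E\ell_j^2\leq Cj(\log n)/n$. Thus $\Var\iota_j\leq Cj$.

By the Markov property of the bridge, $\e^{-\iota_j}$ is a supermartingale in the filtration generated by $X_u$ and $S_{u_1},\dots,S_{u_j}$. So $\iota_j$ is a submartingale. For $m\leq n/2$ and large $n$, Doob's inequality applied to $(\iota_j-m/16)_+^2$ gives $\P(\max_{j\leq m}\iota_j>m/8)\leq C/m$. Summing over dyadic blocks proves \eqref{eqn:spine}.

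Take $u\in c$ and put $T=b^kr(c,X_u)/q(X_u)$. Let $\mathcal G$ be generated by the positions of $u$ and its ancestors. Grouping the particles of generation $n-1$ by their last common ancestor with $u$, we find
\[
  \E[T\mid\mathcal G]=\sum_{j=k}^{n-2}(b-1)b^{k-j-1}\e^{\iota_j}+b^{k-n+1}\e^{\iota_{n-1}}.
\]
By the two facts just proved, this tends to $1$ in probability. Symmetry between the leaves of $c$, Jensen's inequality and Fatou's lemma give
\[
  \E\int\sqrt{b^kr(c,x)q(x)}\,\dd x=\E T^{-1/2}\geq\E\big[\E[T\mid\mathcal G]^{-1/2}\big]\geq1-o(1).
\]
The Hellinger distance between $b^kr(c,\cdot)$ and $q$ therefore tends to $0$ in mean, and so does their $L^1$ distance. As $\Phi$ is Lipschitz, the expectation in \eqref{eqn:aim} tends to $b^{-k}=p_k(0)$.
\end{proof}

\subsection{BRW above the threshold}

Fix $\epsilon>0$ for which \eqref{eqn:super} holds. By discarding coordinates, we may take $d$ to be the least integer satisfying \eqref{eqn:super}. It is then at most polynomial in $n$, and all results of Section~\ref{sec:estimates} apply.

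Given $Z$, draw a conditionally independent copy $(\pi',S')$ of $(\pi,S)$. Our reconstruction is $\pi'$. The observed points are now the leaves of two exchangeable trees, each distributed as the original model. We name the points by their labels in the first tree, and use primes for the second. The average $\bX(A)$ is the same in both trees.

Let $\cP_h$ and $\cP'_h$ be the partitions of the points into clades of height $h$, taken to be trivial for $h\geq n$. We write $\cP\prec\cP'$ \emph{on $H$} if any two points of $H$ in the same block of $\cP$ are in the same block of $\cP'$. Consider the property
\begin{equation}\tag{$A_\ell$}
  \cP_{\ell w}\prec\cP'_{(\ell+1)w}\quad\text{and}\quad\cP'_{\ell w}\prec\cP_{(\ell+1)w}\quad\text{on }H .
\end{equation}
It is preserved when $H$ is made smaller.

The Gaussian part of the next proof uses mutual information to control sets that depend on the data, as in the generalisation bounds of Xu and Raginsky \cite{XR}.

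\begin{lemma}\label{lem:base}
There is a random set $H$ of points, good in both trees, such that $\E[\#H^c]/N$ is negligible and $(A_1)$, $(A_2)$, $(A_3)$ hold.
\end{lemma}

\begin{proof}
Under (F), let $H$ be the set of points that are good in both trees, and use Lemma~\ref{lem:good}. Suppose that $u,v\in H$ have separation at most $\ell w$ in one tree, with $\ell\leq3$. By \eqref{eqn:metric} for leaves, $\|X_u-X_v\|^2\leq2\ell+o(1)$. By \eqref{eqn:metric} in the other tree, their separation there is at most $(\ell+1)w$.

Assume (G). By symmetry and Lemma~\ref{lem:good}, it suffices to obtain $\cP_j\prec\cP'_{j+w}$ outside a negligible expected proportion of points, for each $j\in\{w,2w,3w\}$. Put $k=j+w/2$. Let $\cA$ be the family of positions at height $j$ in the first tree, and $\cB$ the family of positions at height $k$ in the second.

For a particle $a$ of height $j+w$ in the second tree, let $\Gamma_a$ be the union of the sets $G'_z$ of Lemma~\ref{lem:decode} over its descendants $z$ of height $k$. These sets are functions of $\cB$, and their mutual distances are at least $2\sqrt{\sigma^2+j}\,\log n$. Let $u$ be an independent uniform point, and let $a'(u)$ be its ancestor at height $j+w$ in the second tree. By Lemma~\ref{lem:decode},
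\begin{equation}\label{eqn:own}
  \P(X_u\notin\Gamma_{a'(u)})\quad\text{is negligible.}
\end{equation}

Let $\cB^-$ be the family of positions at height $k-1$ in the second tree. Then $\cB\to\cB^-\to Z\to(S,X)$ is a Markov chain. Each coordinate of $\cB^-$ is a coordinate of $\cB$, of variance at most $n$, plus an independent standard Gaussian variable. Therefore
\[
  I(\cB;(S,X))\leq I(\cB;\cB^-)\leq b^{n-k+1}\,\frac d2\log(1+n).
\]
Choose one leaf $v$ in each of the $b^{n-j}$ blocks of $\cP_j$. The corresponding $X_v$ are independent given $\cA$, so the sum of the quantities $I(\cB;X_v\mid\cA)$ is at most $I(\cB;(S,X))$. Averaging over these choices gives
\[
  \frac1N\sum_vI(\cB;X_v\mid\cA)\leq b^{1-w/2}\,d\log(1+n),
\]
which is negligible. Let $y$ be the block of $\cP_j$ that contains $u$, and put $g_y=\mathcal N(S_y,(\sigma^2+j)\mathrm{Id})$. By Pinsker's inequality, replacing $X_u$ by a fresh sample from $g_y$ changes the law of $(u,\cA,\cB,X_u)$ by a negligible amount in total variation. With \eqref{eqn:own}, this shows that $1-\E\sum_ag_y(\Gamma_a)$ is negligible.

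Split the indices $a$ into two groups by fair coin tosses, apply (d) to the two unions of sets $\Gamma_a$, and average over the tosses. This gives $\sum_{a\neq\tilde a}g_y(\Gamma_a)g_y(\Gamma_{\tilde a})\leq4\e^{-t}$. Consequently
\[
  \max_ag_y(\Gamma_a)\geq\sum_ag_y(\Gamma_a)^2\geq\Big(\sum_ag_y(\Gamma_a)\Big)^2-4\e^{-t}.
\]
Let $a(y)$ be a maximiser, chosen as a function of $(y,\cA,\cB)$. Then $1-\E g_y(\Gamma_{a(y)})$ is negligible. By the total variation bound again, so is $\P(X_u\notin\Gamma_{a(y)})$. The sets $\Gamma_a$ are disjoint, so \eqref{eqn:own} shows that $a'(u)=a(y)$ except with negligible probability. On the set of points where this equality holds, $\cP_j\prec\cP'_{j+w}$.
\end{proof}

The next lemma is deterministic. What matters is that the loss $8\rho N$ does not depend on how many points were removed earlier.

\begin{lemma}\label{lem:step}
The following holds for large $n$ and all $\ell\geq1$. Let $H$ consist of points that are good in both trees, and suppose that $(A_\ell)$, $(A_{\ell+1})$ and $(A_{\ell+2})$ hold. Then $(A_{\ell+3})$ holds after at most $8\rho N$ points are removed from $H$.
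\end{lemma}

\begin{proof}
Put $h=\ell w$. We may assume that $h+4w<n$, as the claim is otherwise trivial. Consider the clades of the two trees at heights $h$, $h+w$, $h+2w$ and $h+3w$. As long as $H$ fills a positive proportion smaller than $\rho$ of one of them, remove that clade from $H$. Each clade is removed at most once, so at most $8\rho N$ points are lost. Afterwards $H$ is thick at these four heights in both trees, and
\[
  \cP_h\prec\cP'_{h+w}\prec\cP_{h+2w}\prec\cP'_{h+3w}\quad\text{on }H .
\]
Let $\beta\in\cP_{h+2w}$ meet $H$, and let $\omega\in\cP'_{h+3w}$ contain $\beta\cap H$. We claim that some $\beta^*\in\cP'_{h+2w}$ meets $\beta\cap H$ and satisfies
\begin{equation}\label{eqn:match}
  \|S'_{\beta^*}-S_\beta\|=o(1).
\end{equation}

Let $\alpha\in\cP'_{h+w}$ meet $\beta\cap H$. Then $\alpha\cap H$ lies in $\beta$ and is a union of sets $y\cap H$ with $y\in\cP_h$. So Lemma~\ref{lem:average} applies to it in the first tree. By (i), $\|S^{h+w}(u)-S_\beta\|=1+o(1)$ for all $u\in\beta$, and hence $\|\bX(\alpha\cap H)-S_\beta\|\leq1+o(1)$. Property (iii) in the second tree then gives
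\begin{equation}\label{eqn:one}
  \|S'_\alpha-S_\beta\|\leq1+o(1).
\end{equation}

Let $u$ be uniform in $\beta\cap H$, and write $\E_u$ for the average over $u$. Let $V_1$ and $V_2$ be the positions of its ancestors in the second tree at heights $h+w$ and $h+2w$. The vector $\bX(\beta\cap H)$ is within $o(1)$ of each of $S_\beta$, $\E_uV_1$ and $\E_uV_2$. The first two statements follow from (iii) in the first and second tree respectively. The third is Lemma~\ref{lem:average} in the second tree, with $h+w$ in place of $h$.

By (i), $\|V_1-S'_\omega\|^2=2+o(1)$ and $\|V_2-S'_\omega\|^2=1+o(1)$. In particular $\|S_\beta-S'_\omega\|=O(1)$. When we expand these squares around $S_\beta$, the cross terms therefore have mean $o(1)$, and we obtain
\begin{align*}
  \E_u\|V_1-S_\beta\|^2+\|S_\beta-S'_\omega\|^2&=2+o(1),\\
  \E_u\|V_2-S_\beta\|^2+\|S_\beta-S'_\omega\|^2&=1+o(1).
\end{align*}
Subtracting and using \eqref{eqn:one} gives $\E_u\|V_2-S_\beta\|^2=o(1)$. This proves the claim.

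Now let $u,v\in H$ lie in one block of $\cP_{h+3w}$, and let $\beta_1,\beta_2$ be their blocks in $\cP_{h+2w}$. By \eqref{eqn:metric} and \eqref{eqn:match}, $\|S'_{\beta_1^*}-S'_{\beta_2^*}\|^2\leq2+o(1)$. By \eqref{eqn:metric} in the second tree, $\beta_1^*$ and $\beta_2^*$ have separation at most $2w$, so they lie in one block of $\cP'_{h+4w}$. Since $\beta_1^*$ meets $\beta_1\cap H$, it lies in the same block of $\cP'_{h+3w}$ as $u$. The same is true of $\beta_2^*$ and $v$. Hence $\cP_{h+3w}\prec\cP'_{h+4w}$ on $H$. Exchanging the two trees gives the other half of $(A_{\ell+3})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:super}]
We apply Lemma~\ref{lem:base}, and then Lemma~\ref{lem:step} at most $n$ times. This produces a set $H$ of points, good in both trees, on which $(A_\ell)$ holds for every $\ell\geq1$, and such that $\eta=\#H^c/N$ has negligible mean. Let $K$ be the maximum of $\sqrt{dn}$ and of all lengths $|X_u|$ and $|S_z|$. By (a) and a union bound, $\E K^4$ is at most polynomial in $n$. So $\E[K^2\eta]$ is negligible.

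Fix $h_0\leq h<n$. Set $k=\min(n,w\lceil h/w\rceil+w)$, and let $j=w\lfloor h/w\rfloor-w$ if $h\geq2w$. If $h<2w$, which for large $n$ happens only when $\sigma\leq n^{1/5}$, let $j=0$. In both cases $k-j\leq3w$, and
\begin{equation}\label{eqn:sandwich}
  \cP_j\prec\cP'_h\prec\cP_k\quad\text{on }H .
\end{equation}
Decompose $X=r+f+g$, where
\[
  r(u)=X_u-\bX(u_{n-j}),\qquad f(u)=\bX(u_{n-j})-S^k(u),\qquad g(u)=S^k(u).
\]
Let $\Pi$ and $\Pi'$ be the operators that average over the blocks of $\cP_h$ and $\cP'_h$. For a function $F$ from the points to $\R^d$, write $Q(F)=N^{-1}\sum_u|F(u)|^2$.

We have $\Pi r=0$ and $\Pi g=g$. By \eqref{eqn:sandwich}, the trace on $H$ of a block of $\cP'_h$ is a union of sets $y\cap H$ with $y\in\cP_j$, and $g$ is constant on it. Also $\sum_{y\cap H}r=-\sum_{y\setminus H}r$. It follows that $|\Pi'r|$ and $|\Pi'g-g|$ have averages $O(K\eta)$. All functions involved are bounded by $CK$, and the two operators are self-adjoint. Expanding the squares, we get
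\begin{equation}\label{eqn:reduce}
  Q(\Pi'X)-Q(\Pi X)=Q(\Pi'f)-Q(\Pi f)+O(K^2\eta).
\end{equation}

Let $\mathcal D'$ be the set of ordered pairs that are together in $\cP'_h$ but not in $\cP_h$, and let $\mathcal D$ be the set of those together in $\cP_h$ but not in $\cP'_h$. Both sets have $\delta Nb^h$ elements, where $\delta=(1-b^{-h})(1-O_{h,h})$. Moreover,
\[
  Q(\Pi'f)-Q(\Pi f)=\frac1{Nb^h}\Big(\sum_{(u,v)\in\mathcal D'}\ip{f(u),f(v)}-\sum_{(u,v)\in\mathcal D}\ip{f(u),f(v)}\Big).
\]
In each sum, at most $2\eta Nb^h$ pairs contain a point outside $H$. For the other pairs of $\mathcal D'$, the last common ancestor in the first tree has height in $[h+1,k]$. By (i), $\ip{f(u),f(v)}\leq d(k-h-1)+d/10$. For the other pairs of $\mathcal D$, that height is at most $h$, and (i) gives $\ip{f(u),f(v)}\geq d(k-h)-d/10$. Together with \eqref{eqn:reduce}, this yields
\[
  Q(\Pi'X)-Q(\Pi X)\leq-\tfrac45\,d\,\delta+CK^2\eta .
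\]
The two trees are exchangeable, so the left-hand side has mean zero. Hence $\E[1-O_{h,h}]\leq C\E[K^2\eta]$, uniformly in $h$. Summing over $h$ proves the theorem.
\end{proof}

\end{document}
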